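# Exact threshold and universal bounds for the negative diffusion of excitons with an exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the narrowing of exciton distributions, known as negative diffusion, in linear models with an exchange between states. For the model with one fast and one slow state, whose phase diagram was previously obtained by sampling parameters, we derive a necessary and sufficient condition for the effect in closed form. We then consider any number of states obeying detailed balance, with traps, hopping and frozen disorder allowed, for a system excited and observed through the same state. We prove that the narrowing is limited by the curvature of the logarithm of the photoluminescence decay. The inequalities contain only measurable quantities and no rate constants. Without hopping, each e-fold drop of the signal allows a negative diffusivity of at most one quarter of the spread of the diffusion coefficients, up to an additive constant. The factor 1/4 is optimal, and two states already attain it asymptotically.

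*Keywords:* excitons, negative diffusion, detailed balance, transient microscopy

## I. INTRODUCTION

Excitons, the bound pairs of electrons and holes, carry energy through a semiconductor between the absorption and the emission of light [1]. In quasi-two-dimensional materials their motion can be imaged directly. A focused pulse excites a small spot, and the photoluminescence (PL) profile is recorded as a function of time [2]. The slope of its mean-squared displacement (MSD) defines an effective diffusion coefficient.

In several materials this coefficient turns negative for a while. Examples are tetracene crystals [3], WSe₂ monolayers [4] and heterobilayers [5]. The proposed mechanisms include binary reactions [3], intervalley scattering [6], coupling to an electron-hole plasma [7] and the coexistence of populations with different lifetimes [4,5].

Linear kinetics is enough to produce the effect. The mobile-immobile model (MIM), whose state-resolved moments were studied in Ref. [8], does so through the delayed release of trapped excitons [9]. Adejumobi, Mantsevich and Palyulin [10] extended it to two mobile states and computed the MSD. They located the region of negative diffusion by inspecting MSD curves on a grid of parameters, and left its boundary uncalculated. More recently, the kurtosis of the profile [11] and its normalised Fourier modes [12] were proposed as diagnostics of transport with several species, and Ref. [12] applies the modes to negative diffusion. To our knowledge, neither an exact threshold nor a limit on the strength of the effect has been given. Such a limit is useful because the number of dark states in a sample is rarely known, and a failed fit can always be blamed on a missing state.

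In this paper we obtain both. The limit is related to the Price equation [13], the Hammersley-Chapman-Robbins inequality [14] and the speed limits for quantum, stochastic and population dynamics [15-18]. From these we borrow the step of writing a change as a covariance and applying the Cauchy-Schwarz inequality. The classical speed limits involve quantities such as the Fisher information of all states or the dynamical activity, which PL imaging does not provide. We avoid them by cutting trajectories at half of the observation time, a device familiar from path-integral quantum Monte Carlo [19]. The new step is to show that the narrowing is controlled by a variance at this midpoint, and that this variance is fixed by the PL decay.

Section II gives the exact phase boundary of the two-state model. Section III states and proves the bounds for any number of states, and Section IV discusses their use and limitations. Longer calculations are collected in the appendices.

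## II. NEGATIVE DIFFUSION IN THE SYSTEM WITH TWO STATES

### A. The model

The densities of fast (A) and slow (B) excitons in the plane obey [10]

$$
\begin{aligned}
\partial_t n_A&=D_A\nabla^2n_A-(\alpha+\lambda_A)n_A+\lambda_Bn_B,\\
\partial_t n_B&=D_B\nabla^2n_B+\lambda_An_A-\lambda_Bn_B .
\end{aligned}\tag{1}
$$

Here $D_A>D_B\ge0$, the transition rates $\lambda_{A,B}$ are positive and $\alpha\ge0$ is the recombination rate. Initially all excitons are fast and located at the origin. For the fast, the slow or the total population, $\langle r^2(t)\rangle$ is the second moment of the density divided by the current number of excitons in that population. Negative diffusion means that

$$
D_{\rm eff}(t)=\frac14\frac{d\langle r^2(t)\rangle}{dt}<0 . \tag{2}
$$

We use the notation $\bar D=(D_A+D_B)/2$ and

$$
\delta=\alpha+\lambda_A-\lambda_B,\quad
\kappa=\sqrt{\delta^2+4\lambda_A\lambda_B},\quad
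\mu=\frac{\delta}{\kappa},\quad
\eta=\frac{D_A-D_B}{D_A+D_B}. \tag{3}
$$

### B. The exact phase boundary

The following statements are derived in Appendix A. The fast excitons show negative diffusion **if and only if** $\mu>0$ and

$$
\operatorname{artanh}\mu+\operatorname{artanh}(\mu\eta)>\frac1\mu+\frac1{\mu\eta}. \tag{4}
$$

The total population shows it if and only if $\alpha>0$, $\mu>0$ and

$$
\operatorname{artanh}\frac{\alpha-\lambda_A-\lambda_B}{\kappa}+\operatorname{artanh}(\mu\eta)>\frac{\alpha+\lambda_A+\lambda_B}{2\alpha\mu}+\frac1{\mu\eta}. \tag{5}
$$

In both cases the MSD decreases on a single bounded time interval. The slow excitons never show negative diffusion.

The five parameters enter Eq. (4) only through $\mu$ and $\eta$. The difference of its two sides increases from $-\infty$ to $+\infty$ as $\mu$ goes from 0 to 1, so every $\eta>0$ has a unique critical $\mu$. Hence the diffusion coefficients need not differ substantially. Any $D_A>D_B$ is enough for suitable rates.

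The threshold is lowest for the MIM, $\eta=1$, where Eq. (4) becomes $\mu\operatorname{artanh}\mu>1$. With the constant rounded, this reads

$$
\alpha+\lambda_A-\lambda_B>3.018\sqrt{\lambda_A\lambda_B}. \tag{6}
$$

Without recombination the critical ratio is $\lambda_A/\lambda_B\approx11.02$. Below it no choice of diffusion coefficients gives the effect.

For the parameters of Fig. 1(a) of Ref. [10] the left and right sides of Eq. (4) are 2.26 and 3.19. For Fig. 1(b) they are 3.13 and 2.20. This agrees with the monotonic MSD in the first case and the decrease in the second. For $\alpha=5\,\mathrm{ns}^{-1}$ and $\lambda_B=1\,\mathrm{ns}^{-1}$ one has $\mu\ge2/\sqrt5$ for all $\lambda_A$. Equation (4) then holds for every $\lambda_A$ once $D_A/D_B>12.2$, which accounts for the insensitivity to the rates noticed in Ref. [10].

## III. NEGATIVE DIFFUSION AND LUMINESCENCE DECAY IN SYSTEMS WITH MANY STATES

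### A. The model

Consider any finite number of states $i$ with diffusion coefficients $D_i\ge0$ and loss rates $\alpha_i\ge0$. An exciton passes from $i$ to $j$ and is displaced by $\boldsymbol\ell$ at the rate $W_{ij}(\boldsymbol\ell)\ge0$, where $\boldsymbol\ell$ takes finitely many values:

$$
\partial_tn_i(\mathbf r)=(D_i\nabla^2-\alpha_i)n_i(\mathbf r)+\sum_{j,\boldsymbol\ell}\big[W_{ji}(\boldsymbol\ell)n_j(\mathbf r-\boldsymbol\ell)-W_{ij}(\boldsymbol\ell)n_i(\mathbf r)\big]. \tag{7}
$$

We call the exchange *local* if only $\boldsymbol\ell=0$ occurs, and speak of *hopping* otherwise. The smallest and the largest $D_i$ are denoted by $D_-$ and $D_+$. The measured signal is $\sum_ib_in_i$, with brightnesses $b_i\ge0$ that are not all zero. We make two assumptions.

1. *Detailed balance.* There are $\pi_i>0$ such that $\pi_iW_{ij}(\boldsymbol\ell)=\pi_jW_{ji}(-\boldsymbol\ell)$. The loss rates are arbitrary.
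2. *Matched excitation.* The initial densities are $n_i(\mathbf r,0)\propto\pi_ib_i\,\delta(\mathbf r)$.

The second assumption holds automatically when a single state is both excited and observed. The fast population in Eq. (1) satisfies both assumptions. So does a free bright state coupled to any number of dark traps with arbitrary positive release rates. Frozen disorder is included by letting $i$ label the sites of an arbitrarily large periodic cell. The profile is then the one averaged over the position of the spot.

Let $S(\mathbf k,t)$ be the Fourier transform of the signal. The PL decay curve is $S(t)=S(\mathbf 0,t)$, normalised to $S(0)=1$. We characterise it by

$$
L=-\ln S(t),\qquad
\sigma^2=\frac{d^2\ln S}{dt^2},\qquad
R(t,\tau)=\frac{S(t)S(t+2\tau)}{S(t+\tau)^2}-1 . \tag{8}
$$

Both $R$ and $\sigma^2$ turn out to be non-negative, and both vanish for a single exponential. The shape of the profile is described by its normalised modes and its non-Gaussian parameter,

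$$
F(\mathbf k,t)=\frac{S(\mathbf k,t)}{S(t)},\qquad K(t)=\frac{\langle r^4\rangle}{2\langle r^2\rangle^2}-1 . \tag{9}
$$

A finite spot is easily removed from these quantities. It multiplies $F$ by a time-independent factor. If it is isotropic with a finite fourth moment, it adds constants to $\langle r^2\rangle$ and to $\langle r^4\rangle-2\langle r^2\rangle^2$.

### B. The bounds

For every such system, all $t,\tau>0$ and all $\mathbf k$,

$$
F(\mathbf k,t+\tau)-F(\mathbf k,t)\le\sqrt{R(t,\tau)\,F(\mathbf k,t)\,[1-F(\mathbf k,t)]}, \tag{10}
$$

$$
1-\frac{\langle r^2(t+\tau)\rangle}{\langle r^2(t)\rangle}\le\sqrt{R(t,\tau)\,K_*(t)} . \tag{11}
$$

Here $K_*=K$ for local exchange and $K_*=(1+4K)/3$ with hopping. We exclude the trivial case $\langle r^2\rangle=0$. Since $R=\sigma^2\tau^2+O(\tau^3)$, the limit $\tau\to0$ gives

$$
\partial_tF\le\sigma\sqrt{F(1-F)},\qquad
-\frac{d\ln\langle r^2\rangle}{dt}\le\sigma\sqrt{K_*}. \tag{12}
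$$

No parameter of the model appears in Eqs. (10)-(12). They show that narrowing requires a non-exponential PL decay at the same moment. For local exchange it also requires a non-Gaussian profile.

For local exchange we further have

$$
D_{\rm eff}\ \ge\ D_--(D_+-D_-)\,\frac{t\sigma}{2}\ \ge\ D_--(D_+-D_-)\left(\frac L4+\frac1e\right). \tag{13}
$$

### C. Derivation

*Symmetric form.* In Fourier space the variables $\phi_i=\hat n_i/\sqrt{\pi_i}$ obey $\partial_t\phi=-H(\mathbf k)\phi$, where

$$
H_{ij}(\mathbf k)=\delta_{ij}\Big[D_ik^2+\alpha_i+\sum_{m,\boldsymbol\ell}W_{im}(\boldsymbol\ell)\Big]-\sqrt{\frac{\pi_j}{\pi_i}}\sum_{\boldsymbol\ell}W_{ji}(\boldsymbol\ell)e^{-i\mathbf k\cdot\boldsymbol\ell}. \tag{14}
$$

Detailed balance makes $H(\mathbf k)$ Hermitian. Put $P_{\mathbf k}(t)=e^{-tH(\mathbf k)}$, and let $v$ be the unit vector with $v_i\propto\sqrt{\pi_i}\,b_i$. Matched excitation gives $S(\mathbf k,t)=v^TP_{\mathbf k}(t)v$.

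Each entry of $e^{D_-k^2t}P_{\mathbf k}(t)$ is the Fourier transform of a non-negative measure. Indeed, up to a positive constant it is the propagator of Eq. (7) with $D_i$ replaced by $D_i-D_-\ge0$. Therefore

$$
|P_{\mathbf k}(t)_{ij}|\le e^{-D_-k^2t}P_{\mathbf 0}(t)_{ij}. \tag{15}
$$

*The midpoint.* Fix $t>0$ and define

$$
u=P_{\mathbf 0}(t/2)v,\qquad
p_i=\frac{u_i^2}{S(t)},\qquad
\chi_i(\mathbf k)=\frac{[P_{\mathbf k}(t/2)v]_i}{u_i}. \tag{16}
$$

States not connected to a bright state are never occupied. We discard them, so that all $u_i>0$. The $p_i$ sum to one, and $\mathsf E$, Var and Cov will refer to this distribution.

The function $\chi_i$ is the characteristic function of the displacement $\boldsymbol\xi_i$ of the excitons found in state $i$ at time $t/2$. Since $S(\mathbf k,t)=\|P_{\mathbf k}(t/2)v\|^2$,

$$
F(\mathbf k,t)=\mathsf E f,\qquad f_i=|\chi_i(\mathbf k)|^2\in[0,1]. \tag{17}
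$$

Thus the observed displacement at time $t$ is distributed as $\boldsymbol\xi_i-\boldsymbol\xi_i'$, where $i$ is drawn from $p$ and $\boldsymbol\xi_i'$ is an independent copy of $\boldsymbol\xi_i$. In particular $\langle r^2(t)\rangle=\mathsf Em$, where $m_i$ is the mean square of $\boldsymbol\xi_i-\boldsymbol\xi_i'$.

*The later time.* Introduce the weights

$$
\rho_i=\frac{S(t)}{S(t+\tau)}\,\frac{[P_{\mathbf 0}(\tau)u]_i}{u_i}. \tag{18}
$$

We have $u^TP_{\mathbf 0}(\tau)u=S(t+\tau)$ and $\|P_{\mathbf 0}(\tau)u\|^2=S(t+2\tau)$. It follows that

$$
\mathsf E\rho=1,\qquad \operatorname{Var}\rho=R(t,\tau). \tag{19}
$$

The weights depend on all the hidden states, but their variance is determined by the PL curve.

Next we use Eq. (15), the inequality $|\chi_i\chi_j|\le(f_i+f_j)/2$ and the symmetry of $P_{\mathbf 0}$:

$$
S(\mathbf k,t+\tau)=\sum_{i,j}u_i\chi_i^*\,P_{\mathbf k}(\tau)_{ij}\,u_j\chi_j
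\le e^{-D_-k^2\tau}\sum_if_i\,u_i[P_{\mathbf 0}(\tau)u]_i .
$$

Division by $S(t+\tau)$ yields

$$
e^{D_-k^2\tau}F(\mathbf k,t+\tau)\le\mathsf E(\rho f)=F(\mathbf k,t)+\operatorname{Cov}(\rho,f). \tag{20}
$$

Because $0\le f\le1$, we have $F\ge0$ and $\operatorname{Var}f\le F(1-F)$. The Cauchy-Schwarz inequality and Eq. (19) now prove Eq. (10).

*The moments.* The two sides of Eq. (20) are smooth in $\mathbf k$ and equal at $\mathbf k=0$. Their difference has a minimum there, so its Laplacian in $\mathbf k$ is non-negative. This gives

$$
\langle r^2(t+\tau)\rangle-\langle r^2(t)\rangle\ \ge\ 4D_-\tau+\operatorname{Cov}(\rho,m)\ \ge\ 4D_-\tau-\sqrt{R\operatorname{Var}m}. \tag{21}
$$

In Appendix B we prove the three estimates

$$
\operatorname{Var}m\le K_*\langle r^2\rangle^2,\qquad
\operatorname{Var}m\le4(D_+-D_-)^2t^2,\qquad
t\sigma\le\frac L2+\frac2e, \tag{22}
$$

of which the second assumes local exchange. The first turns Eq. (21) into Eq. (11). The other two give Eq. (13) after dividing Eq. (21) by $4\tau$ and letting $\tau\to0$.

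### D. Limiting cases and sharpness

Take the fast population of Eq. (1) with $\alpha=0$, at the time $t=\kappa^{-1}\ln(\lambda_A/\lambda_B)$. For $\lambda_A/\lambda_B\to\infty$ we find in Appendix C

$$
\frac{D_B-D_{\rm eff}}{D_A-D_B}=\frac{t\sigma}2-1+o(1)=\frac L4-1+\frac{\ln2}4+o(1). \tag{23}
$$

The factor 1/4 in Eq. (13) is therefore optimal. For a given large loss of signal, no system with local exchange that meets our assumptions outperforms two states at leading order.

Appendix C also shows that two states asymptotically saturate both inequalities (12), with $K_*=K$. With more states, the first inequality in Eq. (13) can be approached arbitrarily closely at every prescribed value of $t\sigma$. We do not claim that the constant $1/e$ or the value of $K_*$ for hopping is optimal.

Matched excitation cannot simply be dropped. Let an isolated bright state have diffusion coefficient $D$, unit loss rate and initial population 1. Add two immobile lossless states, one dark and one equally bright, which exchange at rate 1/2 in each direction. Give the dark one the initial population 2. Detailed balance holds and $S=e^{-t}+(1-e^{-t})=1$, yet $\langle r^2\rangle=4Dte^{-t}$ decreases for $t>1$.

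## IV. CONCLUSIONS AND DISCUSSION

Equations (4) and (5) settle when negative diffusion occurs in the model of Ref. [10], and in the linear MIM with exponential trapping times [9]. Equations (10)-(13) limit the effect for any number of states.

Equation (13) explains why a large contrast of diffusion coefficients is needed in practice, although Eq. (4) does not require it. With local exchange, negative diffusion is impossible until

$$
L>\frac{4D_-}{D_+-D_-}-\frac4e . \tag{24}
$$

For $D_+=1.2D_-$ the PL must first fall by eight orders of magnitude. Conversely, an observed $D_{\rm eff}<0$ implies a state with diffusion coefficient at least $2|D_{\rm eff}|/(t\sigma)$, even if that state is dark.

Equations (10) and (11) provide a test that needs two profiles and three points of the decay curve, with no fitting or differentiation. A violation excludes all models (7) with detailed balance and matched excitation at once, so adding traps or dark states cannot repair it. It would point to interactions, to transport outside detailed balance or to unmatched excitation.

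The last possibility includes non-resonant pumping followed by slow relaxation, so the test is best suited to resonant excitation at low density. The bounds also concern true moments and Fourier modes. They make no statement about widths extracted from Gaussian fits.

## Appendix A: Derivation of the phase boundary

In Fourier space the matrix of Eq. (1) is $-\gamma_k$ times the identity plus a traceless matrix whose square is $\kappa_k^2/4$ times the identity. Here

$$
\gamma_k=\tfrac12(\alpha+\lambda_A+\lambda_B)+\bar Dk^2,\quad
\delta_k=\delta+2\eta\bar Dk^2,\quad
\kappa_k^2=\delta_k^2+4\lambda_A\lambda_B .
$$

With $z_k=\kappa_kt/2$, the densities per initial exciton are

$$
\hat n_A=e^{-\gamma_kt}\Big(\cosh z_k-\frac{\delta_k}{\kappa_k}\sinh z_k\Big),\qquad
\hat n_B=e^{-\gamma_kt}\,\frac{2\lambda_A}{\kappa_k}\sinh z_k . \tag{A1}
$$

The MSD of a density $n$ equals $-4\,\partial\ln\hat n/\partial(k^2)$ at $k=0$. Below $z=\kappa t/2$.

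*Fast and total populations.* Consider $n_A+\beta n_B$ with $\beta=0$ or 1, and set

$$
c=\frac{\delta-2\beta\lambda_A}{\kappa},\qquad \nu=\frac{1-c\mu}{1-c^2}.
$$

For $\beta=0$ we have $c=\mu$ and $\nu=1$. For $\beta=1$ and $\alpha>0$ we have $1-c^2=4\alpha\lambda_A/\kappa^2$ and $\nu=(\alpha+\lambda_A+\lambda_B)/(2\alpha)$. In both cases $|c|<1$ and $\nu>0$.

Define $z_c=\operatorname{artanh}c$ and $y=\tanh(z-z_c)$. We use

$$
\frac{\partial z}{\partial\delta}=\frac{\mu z}\kappa,\qquad
\frac{\partial c}{\partial\delta}=\frac{1-c\mu}\kappa,\qquad
\frac{\sinh z}{\cosh z-c\sinh z}=\frac{y+c}{1-c^2}
$$

to obtain

$$
\langle r^2\rangle=4\bar D\Big\{t-\frac{2\eta}{\kappa}\big[\mu zy-\nu(y+c)\big]\Big\}. \tag{A2}
$$

Since $dy/dz=1-y^2$,

$$
D_{\rm eff}=\bar D\,[1-\eta h(z)],\qquad h=\mu y+(\mu z-\nu)(1-y^2), \tag{A3}
$$

with $h(0)=-1$ and $h(\infty)=\mu$. If $\mu\le0$, then $h\le\mu y<1$ and $D_{\rm eff}>0$ at all times.

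Let $\mu>0$, and put $w=z-z_c$ and $\zeta=z_c-\nu/\mu$. Differentiation gives

$$
h'=2\mu(1-y^2)\,g(w),\qquad g(w)=1-(w+\zeta)\tanh w . \tag{A4}
$$

The zeros of $g$ solve $\coth w-w=\zeta$. The left side decreases strictly from $+\infty$ to $-\infty$ on each of the half-lines $w<0$ and $w>0$. Hence there are exactly two zeros $w_-<0<w_+$. Since $g(0)=1$ and $g(\pm\infty)=-\infty$, the function $g$ is positive between them and negative outside.

At $t=0$,

$$
g(-z_c)=\frac{\mu-c}{\mu(1-c^2)}=\frac{2\beta\lambda_A}{\kappa\mu(1-c^2)} .
$$

For $\beta=1$ the starting point therefore lies between the zeros. For $\beta=0$ it equals $w_-$, because $z_c>0$. In both cases $h$ rises to a single maximum at $w_+$ and then falls to $\mu<1$. Thus $D_{\rm eff}$ is negative on at most one interval, which is bounded.

At the maximum $w_++\zeta=1/y$, so $h=\mu/y$ and

$$
\min_tD_{\rm eff}=\bar D\,(1-\mu\eta\coth w_+). \tag{A5}
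$$

This is negative exactly when $w_+<\operatorname{artanh}(\mu\eta)$. By the monotonicity of $\coth w-w$, that is equivalent to

$$
\zeta>\frac1{\mu\eta}-\operatorname{artanh}(\mu\eta).
$$

Inserting $c$ and $\nu$ gives Eqs. (4) and (5).

For the total population with $\alpha=0$, add the two equations (1) and take the second moment. Then $D_{\rm eff}$ is the average of $D_A$ and $D_B$ weighted by the populations, and is positive.

*Slow population.* Here Eq. (A1) gives $D_{\rm eff}=\bar D(1-\eta h)$ with $h=\mu(\coth z-z/\sinh^2z)$. The bracket lies in $(0,1)$, because $e^{-z}\sinh z<z<\sinh z\cosh z$. Hence $D_{\rm eff}>0$.

## Appendix B: Proof of the estimates (22)

*Local exchange.* Given the history of the states, $\boldsymbol\xi_i$ is a centred isotropic Gaussian vector with mean square $4\int_0^{t/2}D\,ds$. Hence $\boldsymbol\xi_i-\boldsymbol\xi_i'$ is a mixture of such vectors with mean squares in $[4D_-t,4D_+t]$. Each $m_i$ lies in this interval. The standard deviation of $m$ is at most half of its length, which is the second estimate.

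A centred isotropic Gaussian vector in the plane has $\langle r^4\rangle=2\langle r^2\rangle^2$. By Jensen's inequality the fourth moment of the mixture is at least $2m_i^2$. Averaging over $i$ gives $\langle r^4\rangle\ge2\,\mathsf Em^2$, that is, $\operatorname{Var}m\le K\langle r^2\rangle^2$.

*Hopping.* Subtract the mean from $\boldsymbol\xi_i$, which leaves $\boldsymbol\xi_i-\boldsymbol\xi_i'$ unchanged, and let $C$ be its covariance matrix. Then $m_i=2\operatorname{tr}C$ and

$$
\langle|\boldsymbol\xi_i-\boldsymbol\xi_i'|^4\rangle=2\langle|\boldsymbol\xi_i|^4\rangle+2(\operatorname{tr}C)^2+4\operatorname{tr}(C^2)\ge6(\operatorname{tr}C)^2=\tfrac32m_i^2 .
$$

We used $\langle|\boldsymbol\xi_i|^4\rangle\ge(\operatorname{tr}C)^2$ and $\operatorname{tr}(C^2)\ge(\operatorname{tr}C)^2/2$. Therefore

$$
\operatorname{Var}m\le\tfrac23\langle r^4\rangle-\langle r^2\rangle^2=\tfrac13(1+4K)\langle r^2\rangle^2 .
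$$

*The decay curve.* The eigenvalues $\Lambda_n$ of the symmetric matrix $H(\mathbf 0)$ are non-negative, since the number of excitons cannot grow. Thus $S(t)=\sum_na_ne^{-\Lambda_nt}$ with $a_n\ge0$ and $\sum_na_n=1$.

Let $X\ge0$ take the value $\Lambda_nt$ with probability $a_ne^{-\Lambda_nt}/S(t)$. Its standard deviation is $t\sigma$, and $\langle e^X\rangle=e^L$. Write

$$
X=\min(X,L)+\max(X-L,0).
$$

The first term lies in $[0,L]$, so its standard deviation is at most $L/2$. Since $x^2\le4e^{x-2}$ for $x\ge0$, the mean square of the second term is at most $4e^{-2}\langle e^{X-L}\rangle=4/e^2$. The triangle inequality gives $t\sigma\le L/2+2/e$.

## Appendix C: Systems that saturate the bounds

*Two states, moments.* For $\alpha=\beta=0$ we have $z_c=\frac12\ln(\lambda_A/\lambda_B)$ and $S=e^{-z}\cosh(z-z_c)/\cosh z_c$. At $z=z_c$ this formula and Eq. (A3) give

$$
t\sigma=z_c,\qquad L=z_c+\ln\cosh z_c,\qquad
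\frac{D_B-D_{\rm eff}}{D_A-D_B}=\frac{z_c\tanh z_c}{2}-1 .
$$

The limit $z_c\to\infty$ is Eq. (23).

Now let $D_B=0$. The profile is a mixture of Gaussians with mean squares in $[0,4D_At]$, and $K\langle r^2\rangle^2$ is the variance of these mean squares. Together with Eq. (12) this gives

$$
-4D_{\rm eff}\le\sigma\sqrt K\,\langle r^2\rangle\le2D_At\sigma .
$$

The ratio of the outer terms tends to one, so the second inequality (12) is asymptotically saturated.

*Two states, modes.* Take $\alpha=D_B=0$, $\lambda_A=1$ and $\lambda_B=\varepsilon\to0$. Choose $D_Ak^2=|\ln\varepsilon|^{-1/2}$ and $t=|\ln\varepsilon|+s$ with $s$ fixed.

By Eq. (A1), $S(\mathbf k,t)$ is a sum of two exponentials. Their amplitudes are $\varepsilon[1+o(1)]$ and $1+o(1)$, and their rates are $O(\varepsilon)$ and $1+D_Ak^2+O(\varepsilon)$. The same holds at $k=0$. Hence $S(\mathbf k,t)/\varepsilon\to1$ and $S(t)/\varepsilon\to1+e^{-s}$, together with their time derivatives.

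In the limit $F=1/(1+e^{-s})$ and $\partial_tF=\sigma^2=F(1-F)$. The first inequality (12) becomes an equality for every $F\in(0,1)$.

*Many states, prescribed $t\sigma$.* We first need an upper bound on $D_{\rm eff}$ for local exchange. In this case the $\chi_i$ are real. Put $Y_i=[H(\mathbf 0)u]_i/u_i$, so that $\mathsf EY=-\dot S/S$ and $\operatorname{Var}Y=\sigma^2$. From $\partial_tS(\mathbf k,t)=-\sum_{i,j}u_i\chi_iH_{ij}(\mathbf k)u_j\chi_j$ we obtain

$$
\partial_tF=-k^2\,\mathsf E(Df)-\operatorname{Cov}(Y,f)+\frac1{2S(t)}\sum_{i,j}H_{ij}(\mathbf 0)u_iu_j(\chi_i-\chi_j)^2 .
$$

The last sum is $O(k^4)$. The terms of order $k^2$ give an identity of the Price type, and the second estimate (22) then gives

$$
D_{\rm eff}=\mathsf ED-\tfrac14\operatorname{Cov}(Y,m),\qquad
|D_{\rm eff}-\mathsf ED|\le\tfrac12(D_+-D_-)\,t\sigma . \tag{C1}
$$

Fix $x>0$, $0<\varepsilon<1/4$ and $D_+>D_-$. The construction uses the abrupt equilibration of the random walk on a hypercube [20]. It is observed at the time $T=(1+\varepsilon)\ln N$, with $N\to\infty$, and has two unconnected components.

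- Component 0 is one lossless bright state with diffusion coefficient $D_-$.
- The states of component 1 are the configurations of $N$ spins $\pm1$, each flipping at rate 1/2. Only the all-up state is bright, and every state has the loss rate $2x/T$. The diffusion coefficient is $D_+$ if the total spin exceeds $N^{1/2+\varepsilon}$, and $D_-$ otherwise.

We choose the brightnesses so that the two components contribute equally to $S(T)$.

The signal of component 1 is $S_1(t)\propto e^{-2xt/T}(1+e^{-t})^N$. At $t=T$ its decay rate is $\Gamma=2x/T+O(N^{-\varepsilon})$, and $\sigma_1^2=O(N^{-\varepsilon})$. For the whole system $\sigma^2=\sigma_1^2/2+\Gamma^2/4$, so $T\sigma\to x$. Differentiating the weighted mean of the two MSDs gives

$$
D_{\rm eff}-D_-=\frac{D_{{\rm eff},1}-D_-}{2}-\frac\Gamma4\left(\frac{\langle r^2\rangle_1}{4}-D_-T\right). \tag{C2}
$$

First-order perturbation theory in $k^2$ yields $\langle r^2\rangle_1=4\int_0^Tds\sum_iD_iq_i(s)$. The probabilities $q_i(s)$ are proportional to $[P_{\mathbf 0}(s)v]_i[P_{\mathbf 0}(T-s)v]_i$ within component 1. Under $q(s)$ the spins are independent with mean $(e^{-s}+e^{s-T})/(1+e^{-T})$, and the total spin has variance at most $N$. We apply Chebyshev's inequality in two ranges of $s$.

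At $s=T/2$, where $q$ is the distribution $p$ of component 1, the mean total spin is at most $2N^{(1-\varepsilon)/2}$. Hence $\mathsf ED\to D_-$. Since $T\sigma_1\to0$, Eq. (C1) gives $D_{{\rm eff},1}\to D_-$.

For $\min(s,T-s)\le(1/2-2\varepsilon)\ln N$ the mean total spin is at least $N^{1/2+2\varepsilon}/2$. The diffusion coefficient is then $D_+$ with probability tending to one, uniformly in $s$. These times fill a fraction $(1-4\varepsilon)/(1+\varepsilon)$ of $[0,T]$.

Equation (C2) therefore gives

$$
\limsup_{N\to\infty}\,(D_{\rm eff}-D_-)\le-(D_+-D_-)\,\frac x2\,\frac{1-4\varepsilon}{1+\varepsilon}.
$$

As $\varepsilon$ can be arbitrarily small, the first inequality in Eq. (13) is sharp at $t\sigma=x$.
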